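\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[margin=1.13in]{geometry}

\newcommand{\F}{{\mathbb{F}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}
\sloppy
\title{A one-variable proof of the bound\\on $k$-hash distances of linear codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the inequality of Della Fiore and Dalai between the dimension, the minimum Hamming distance and the $k$-hash distance of a linear code over $\F_q$. The original proof relies on Bruen's theorem on multiple coverings by hyperplanes. We instead count the roots of a polynomial in one variable. The argument covers all $q\geq k\geq 3$ and all dimensions at least $2$, and it gives a slightly stronger inequality.
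\end{abstract}

\section{Introduction}

Let $q$ be a prime power. The rate of a code $C\subseteq\F_q^n$ is $R=\frac1n\log_q|C|$, which equals $m/n$ when $C$ is a linear subspace of dimension $m$. We set $a^{\underline{b}}=a(a-1)\cdots(a-b+1)$, with $a^{\underline{0}}=1$, and $(\alpha)^+=\max(0,\alpha)$.

A coordinate \emph{hashes} a set of codewords if no two of them have the same symbol there. For $2\leq k\leq q$, the \emph{$k$-hash distance} $d_k$ of $C$ is the least number of coordinates that hash a set of $k$ distinct codewords~\cite{bassalygo}. Thus $d_2$ is the minimum Hamming distance and $d_2\geq d_3\geq\cdots$. We write $\delta_k=d_k/n$. Codes with $d_k>0$ are known as $(q,k)$-hash codes, or as trifferent codes if $q=k=3$.

The classical estimates for the size of $(q,k)$-hash codes are those of Fredman and Koml\'os~\cite{fredman-komlos} and of K\"orner and Marton~\cite{korner-marton}. For trifferent codes, the exponential growth factor was long known only to lie between $(9/5)^{1/4}$ and $3/2$. Recent preprints improve both the lower~\cite{yuan-zhu} and the upper~\cite{girardi} estimate. Linear codes obey much stronger upper bounds: Pohoata and Zakharov~\cite{pohoata-zakharov} showed that linear trifferent codes have asymptotic rate below $1/4$, and Bishnoi, D'haeseleer, Gijswijt and Potukuchi~\cite{bishnoi} lowered this to $0.2198$.

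For linear codes with general $q\geq k\geq 3$, Bassalygo, Burmester, Dyachkov and Kabatianski~\cite{bassalygo} found a recursion on the hash distances which leads to
\begin{equation*}
d_k\leq \big(d_2-(k-2)(m-1)\big)^+\,.
\end{equation*}
Della Fiore and Dalai, building on an idea of Calderbank \emph{et al.}~\cite{calderbank}, obtained better rate bounds from a different recursion. In terms of the numbers
\begin{equation*}
w_i=\frac{(q-1)^i}{(q-2)^{\underline{i}}}\,,\qquad i=0,1,\ldots,k-2\,,
\end{equation*}
their main theorem~\cite[Th.~3]{dellafiore-dalai} reads
\begin{equation}\label{eq:DD}
d_k\leq\frac{1}{w_{k-2}}\left(d_2-\sum_{i=1}^{k-2}(m-i-1)\,w_i\right)^+\,.
\end{equation}
Their proof reduces each step of the recursion to a covering theorem of Bruen~\cite{bruen}, which extends one of Jamison~\cite{jamison}. The reduction is short, and the difficulty lies in the covering theorem. Its proofs in~\cite{bruen,ball-serra,xu-kan-han} rest on a structure theorem for multivariate polynomials that vanish to high order on a grid.

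In this paper we prove~\eqref{eq:DD} from first principles. We keep from~\cite{dellafiore-dalai} the plan of adding one codeword at a time and the affine equations that describe where the new codeword is hashed. As in Brouwer and Schrijver's proof of Jamison's bound~\cite{brouwer-schrijver}, we multiply these equations together. The simplification is to \emph{sum the product over all of its variables except one}. The power sums familiar from Ax's proof of the Chevalley--Warning theorem~\cite{ax} show that the resulting polynomial has small degree, while the hash distance forces it to have many roots. We also work in a shortened code, where~\cite{dellafiore-dalai} uses a complement of the span of the chosen codewords, and this improves the lower-order terms.

Section~\ref{sec:ternary} illustrates the idea for $q=k=3$. Section~\ref{sec:general} contains the whole proof and can be read on its own. Section~\ref{sec:covering} compares the argument with earlier work on coverings.

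\section{The case $q=k=3$}
\label{sec:ternary}

Let $C$ be a linear trifferent code of dimension $m\geq2$. After permuting and scaling coordinates, $C$ contains the word $x=(1,\ldots,1,0,\ldots,0)$ of weight $d_2$. The codewords $y$ with $y_1=0$ form a subcode of dimension $m-1$. If such a $y$ is non-zero, the triple $\{0,x,y\}$ shows that at least $d_3$ of the symbols $y_2,\ldots,y_{d_2}$ equal $2$. Hence
\begin{equation*}
P=(y_2-2)(y_3-2)\cdots(y_{d_2}-2)\,,
\end{equation*}
viewed as a polynomial in the $m-1$ information symbols of $y$, vanishes everywhere on $\F_3^{m-1}$ except at the origin. In particular, the sum of its values is not zero. Since $\sum_{a\in\F_3}1=\sum_{a\in\F_3}a=0$, a monomial contributes to this sum only if every variable has exponent at least $2$. So $d_2-1\geq 2(m-1)$, which is the inequality obtained from Jamison's bound in~\cite{dellafiore-dalai-isit}.

This computation makes no use of the number of factors that vanish at each point. To use it, leave one variable $z$ out of the summation. The result is a non-zero polynomial in $z$ of degree at most $d_2-1-2(m-2)$. Every summand is divisible by $(z-1)^{d_3}(z-2)^{d_3}$, and therefore
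\begin{equation*}
2d_3\leq d_2-1-2(m-2)\,.
\end{equation*}
The general case needs no further idea.

\section{General Case $q\geq k\geq 3$}
\label{sec:general}

We use the identity
\begin{equation}\label{eq:powersum}
\sum_{a\in\F_q}a^e=0\qquad\text{for } 0\leq e<q-1\,.
\end{equation}
For $e=0$ the sum is $q\cdot1=0$. For $0<e<q-1$ there is a $c\neq0$ with $c^e\neq1$, and the substitution $a\mapsto ca$ shows that the sum equals $c^e$ times itself.

\begin{lemma}\label{lem:step}
Let $C\subseteq\F_q^n$ be a linear code of dimension $m\geq2$, and let $2\leq s<q$. If $d_{s+1}>0$, then
\begin{equation}\label{eq:step}
(q-1)\,d_{s+1}\leq(q-s)(d_s-1)-(q-1)(m-2)\,.
\end{equation}
\end{lemma}

\begin{IEEEproof}
Choose $s$ distinct codewords hashed by exactly $d_s$ coordinates, and note that $d_s\geq d_{s+1}>0$. After translating the words and permuting coordinates, we may take the words to be $0,x_1,\ldots,x_{s-1}$ and the coordinates to be $1,\ldots,d_s$. For $i\leq d_s$, let $S_i$ be the set of the $q-s$ symbols that none of these words has in coordinate $i$. In particular $0\notin S_i$.

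The subcode $C'=\{y\in C:y_1=0\}$ contains no $x_j$ and has dimension $m-1$. For non-zero $y\in C'$, the words $0,x_1,\ldots,x_{s-1},y$ are thus distinct, and the first coordinate does not hash them. Hence $y_i\in S_i$ for at least $d_{s+1}$ indices $i\in\{2,\ldots,d_s\}$.

Let $g_1,\ldots,g_n\in\F_q^{m-1}$ be the columns of a generator matrix of $C'$. Write information vectors as $(z,u)$ with $u=(u_1,\ldots,u_{m-2})$, and define the polynomials
\begin{equation*}
P(z,u)=\prod_{i=2}^{d_s}\,\prod_{b\in S_i}\big((z,u)\cdot g_i-b\big)\,,\qquad
Q(z)=\sum_{u\in\F_q^{m-2}}P(z,u)\in\F_q[z]\,,
\end{equation*}
where $Q=P$ if $m=2$. No factor of $P$ vanishes at the origin, and at least $d_{s+1}$ factors vanish at every other point of $\F_q^{m-1}$. We make three observations.
\begin{enumerate}
\item \emph{$Q$ is not the zero polynomial.} At $z=0$ only the summand with $u=0$ is non-zero, so $Q(0)\neq0$.

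\item \emph{Every $a\in\F_q\setminus\{0\}$ is a root of $Q$ of multiplicity at least $d_{s+1}$.} For each fixed $u$, at least $d_{s+1}$ factors of $P(z,u)$ vanish at $z=a$. So $(z-a)^{d_{s+1}}$ divides every summand.

\item \emph{$\deg Q\leq\deg P-(q-1)(m-2)$.} Summing a monomial $z^e\prod_j u_j^{e_j}$ of $P$ over $u$ gives $z^e\prod_j\big(\sum_{a\in\F_q}a^{e_j}\big)$. By~\eqref{eq:powersum}, this is zero unless all $m-2$ exponents $e_j$ are at least $q-1$.
\end{enumerate}
The first two observations give $\deg Q\geq(q-1)d_{s+1}$. Since $\deg P\leq(q-s)(d_s-1)$, the third gives~\eqref{eq:step}.
\end{IEEEproof}

The main result follows by adding up these inequalities.

\begin{theorem}\label{th:main}
Let $q\geq k\geq3$, and let $C\subseteq\F_q^n$ be a linear code of dimension $m\geq2$. If $d_k>0$, then
\begin{equation}\label{eq:main}
w_{k-2}\,(d_k-1)+(m-1)\sum_{i=1}^{k-2}w_i\leq d_2-1\,.
\end{equation}
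Moreover, \eqref{eq:DD} holds whatever the value of $d_k$.
\end{theorem}

\begin{IEEEproof}
If $d_k=0$, then \eqref{eq:DD} is trivial. Otherwise $d_3\geq\cdots\geq d_k>0$, so Lemma~\ref{lem:step} applies with $s=i+1$ for $i=1,\ldots,k-2$. Since $w_i/w_{i-1}=(q-1)/(q-i-1)$, it says that
\begin{equation*}
(m-1)\,w_i\leq w_{i-1}(d_{i+1}-1)-w_i(d_{i+2}-1)\,.
\end{equation*}
Summing over $i$ gives~\eqref{eq:main}, because the right side telescopes and $w_0=1$. Finally, \eqref{eq:main} and $w_{k-2}\leq\sum_{i=1}^{k-2}i\,w_i$ give
\begin{equation*}
w_{k-2}\,d_k\leq d_2-1-\sum_{i=1}^{k-2}(m-i-1)\,w_i\,,
\end{equation*}
which implies~\eqref{eq:DD}.
\end{IEEEproof}

Solving~\eqref{eq:main} for $m$ and using $w_{k-2}\leq\sum_{i=1}^{k-2}w_i$, we recover the rate bounds of~\cite[Cor.~1 and~2]{dellafiore-dalai} with an explicit error term.

\begin{corollary}
For $q\geq k\geq 3$, every linear code in $\F_q^n$ of dimension at least $2$ with $d_k>0$ satisfies
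\begin{equation*}
R\leq\frac{\delta_2-w_{k-2}\,\delta_k}{\sum_{i=1}^{k-2}w_i}+\frac2n\,.
\end{equation*}
\end{corollary}

\begin{remark}
The condition $m\geq2$ is not written in~\cite[Th.~3]{dellafiore-dalai}, but it is necessary. The repetition code has $m=1$ and $d_2=d_3=n$. For $k=3$, inequality~\eqref{eq:DD} would then say $n\leq\frac{q-2}{q-1}n+1$, which fails when $n\geq q$.
\end{remark}

\begin{remark}
For $k=3$ and every $q$, the simplex code of dimension $2$ and length $q+1$ attains~\eqref{eq:main}. Two distinct codewords agree in exactly one coordinate, and the coordinates correspond bijectively to the possible directions of their difference. So $d_2=q$ and $d_3=q-2$, and both sides of~\eqref{eq:main} equal $q-1$.
\end{remark}

\section{A Related Covering Bound}
\label{sec:covering}

Bruen's theorem~\cite{bruen} states that if $N$ affine hyperplanes of $\F_q^r$ avoid the origin and cover every other point at least $t$ times, where $r,t\geq1$, then
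\begin{equation*}
N\geq(r+t-1)(q-1)\,.
\end{equation*}
We have not used this theorem, and the three observations in the proof of Lemma~\ref{lem:step} in fact prove it. Take $P$ to be the product of the equations of the hyperplanes, and sum over all variables but one to obtain $Q$. Then, word for word as above,
\begin{equation*}
(q-1)\,t\leq\deg Q\leq N-(q-1)(r-1)\,.
\end{equation*}

The closest earlier argument known to us is that of Ball and Serra~\cite{ball-serra}, which applies to arbitrary grids and also ends by counting roots along a line. It first decomposes $P$ by means of their punctured Nullstellensatz with multiplicities. The partial sum makes that decomposition unnecessary: it lowers the degree directly, and it preserves multiple roots because a common divisor of the summands divides the sum. We do not know of an earlier proof of Bruen's bound along these lines, although so elementary a device may have been noticed before.

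\begin{thebibliography}{99}

\bibitem{bassalygo}
L.~Bassalygo, M.~Burmester, A.~Dyachkov, and G.~Kabatianski, ``Hash codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 1997.

\bibitem{fredman-komlos}
M.~Fredman and J.~Koml\'os, ``On the size of separating systems and families of perfect hash functions,'' \emph{SIAM J. Alg. Disc. Meth.}, vol.~5, pp. 61--68, 1984.

\bibitem{korner-marton}
J.~K\"orner and K.~Marton, ``New bounds for perfect hashing via information theory,'' \emph{European J. Combin.}, vol.~9, pp. 523--530, 1988.

\bibitem{yuan-zhu}
C.~Yuan and R.~Zhu, ``Improving the trifference lower bound via non-perfect hashing,'' arXiv:2611.11262, 2026.

\bibitem{girardi}
F.~Girardi, S.~Della~Fiore, L.~Lami, and M.~Dalai, ``Trifferent codes have exponential growth strictly below $3/2$,'' arXiv:2612.20309, 2026.

\bibitem{pohoata-zakharov}
C.~Pohoata and D.~Zakharov, ``On the trifference problem for linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~11, pp. 7096--7099, 2022.

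\bibitem{bishnoi}
A.~Bishnoi, J.~D'haeseleer, D.~Gijswijt, and A.~Potukuchi, ``Blocking sets, minimal codes and trifferent codes,'' \emph{J. London Math. Soc.}, vol.~109, no.~6, e12938, 2024.

\bibitem{calderbank}
A.~Calderbank, P.~Frankl, R.~Graham, W.~Li, and L.~Shepp, ``The Sperner capacity of linear and nonlinear codes for the cyclic triangle,'' \emph{J. Algebraic Combin.}, vol.~2, no.~1, pp. 31--48, 1993.

\bibitem{dellafiore-dalai}
S.~Della~Fiore and M.~Dalai, ``Bounds on $k$-hash distances and rates of linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~72, pp. 865--875, 2026. Statements are numbered as in arXiv:2505.05239.

\bibitem{bruen}
A.~A. Bruen, ``Polynomial multiplicities over finite fields and intersection sets,'' \emph{J. Combin. Theory Ser. A}, vol.~60, no.~1, pp. 19--33, 1992.

\bibitem{jamison}
R.~E. Jamison, ``Covering finite fields with cosets of subspaces,'' \emph{J. Combin. Theory Ser. A}, vol.~22, no.~3, pp. 253--266, 1977.

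\bibitem{ball-serra}
S.~Ball and O.~Serra, ``Punctured combinatorial Nullstellens\"atze,'' \emph{Combinatorica}, vol.~29, pp. 511--522, 2009.

\bibitem{xu-kan-han}
Y.~Xu, H.~Kan, and G.~Han, ``A Gr\"obner basis approach to combinatorial Nullstellensatz,'' arXiv:2304.07701, 2023.

\bibitem{brouwer-schrijver}
A.~E. Brouwer and A.~Schrijver, ``The blocking number of an affine space,'' \emph{J. Combin. Theory Ser. A}, vol.~24, pp. 251--253, 1978.

\bibitem{ax}
J.~Ax, ``Zeroes of polynomials over finite fields,'' \emph{Amer. J. Math.}, vol.~86, pp. 255--261, 1964.

\bibitem{dellafiore-dalai-isit}
S.~Della~Fiore and M.~Dalai, ``Upper bounds on the rate of linear $q$-ary $k$-hash codes,'' arXiv:2401.16288, 2024.

\end{thebibliography}
\end{document}
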